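\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\v}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\kf}{\kappa_{\mathrm f}}
\newcommand{\kg}{\kappa_{\mathrm g}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{The many-expert limit of the prediction PDE\\ and of the minimax player}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the prediction with expert advice PDE asymptotically as the number of experts $n$ tends to infinity, both for a finite horizon and for geometric stopping. The error is smaller than the fluctuations of the best expert's gain; previously only the leading order was known. In particular, the minimax regret over $M$ rounds is $U_n\sqrt M+o(\sqrt M)$ with
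\[
U_n^2=\tfrac12\log n-\tfrac14\log(4\pi\log n)+\tfrac12\kappa+o(1).
\]
The constant $\kappa$ lies strictly between Euler's constant, which is the value for independent coin flips, and $1$, which is the value for arbitrarily dependent Gaussian gains. The expansion also holds away from the origin. There it implies that the minimax player converges in total variation to following the perturbed leader with Gaussian noise, and not to exponential weights. The main tool is a coupling by which an adversary with many experts imitates an arbitrary adversary with fewer experts.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In prediction with expert advice, a player follows one of $n$ experts in each round, while an adversary decides which experts gain a point. The regret is the amount by which the player trails the best expert when the game ends. The problem goes back to Hannan~\cite{Hannan} and to Cover~\cite{Cover}, who found the minimax strategies for two experts. Exponential weights~\cite{LW,Vovk} has regret at most $\sqrt{(M\log n)/2}$ over $M$ rounds, and independent coin flips show that this is correct to leading order when $M$ and then $n$ tend to infinity~\cite{CFHHSW}. Gravin, Peres and Sivan~\cite{GPS} asked for the minimax regret and the minimax algorithm themselves, for any number of experts. They solved the three-expert game with geometric stopping, in which each round is the last with probability $\delta$.

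Drenska and Kohn~\cite{DK} turned these questions into problems about PDEs. They proved that the rescaled values of the geometric and finite-horizon games converge to the viscosity solutions of
\begin{equation}\label{eq:elliptic}
u_n-\frac12\max_{\v\in\{0,1\}^n}\v^\top\nabla^2u_n\,\v=\max_ix_i
\end{equation}
and
\begin{equation}\label{eq:parabolic}
\partial_tU_n=\frac12\max_{\v\in\{0,1\}^n}\v^\top\nabla^2U_n\,\v,
\qquad U_n(0,x)=\max_ix_i .
\end{equation}
The two minimax regrets are asymptotic to $u_n(0)/\sqrt\delta$ and $U_n(1,0)\sqrt M$, and the gradient of the solution is the player's asymptotically minimax strategy. Bayraktar, Ekren and Zhang~\cite{BEZa,BEZb} solved both equations for four experts. For five experts, \eqref{eq:elliptic} was solved by Calder and Drenska~\cite{CDa} and by Bayraktar, Ekren and Kolliopoulos~\cite{BEK}, and \eqref{eq:parabolic} was solved in~\cite{CDb}.

All of these solutions rest on one optimal control that depends only on the ranking of the experts. Calder and Drenska~\cite{CDc} have since shown that there is no such control for $n\geq6$, as conjectured in~\cite{CDM}. For general $n$ one has the potential-based bounds of Kobzar, Kohn and Wang~\cite{KKWa,KKWb} and their improvements in~\cite{CDc}, which give
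\[
U_n(1,0)\sim\sqrt{(\log n)/2},\qquad u_n(0)\sim\sqrt{\pi(\log n)/8}.
\]
The leading order does not distinguish an optimal adversary from one who flips coins, nor an optimal player from exponential weights. The gain of the best expert fluctuates on the scale $1/\sqrt{\log n}$, and the best upper and lower bounds known to us differ by a larger amount, of order $\log\log n/\sqrt{\log n}$.

In this paper we solve both equations up to an error $o(1/\sqrt{\log n})$. Our first result, Theorem~\ref{thm:main}, says that the solution is an explicit Gaussian quantile plus a correction. The whole effect of the adversary's optimization is contained in one universal constant for each stopping rule. We prove that these constants exist, that they exceed the constant of independent coin flips, and that they are smaller than the constant of the maximally dependent variables of Lai and Robbins~\cite{LR}. Consequently the exponential-weights bound is wrong in the second term, and the coin-flipping adversary is optimal in the second term but not in the third.

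Our second result, Theorem~\ref{thm:player}, identifies the limit of the minimax algorithm. At states where many experts have a comparable chance of finishing first, the minimax player is close in total variation to an explicit rule: add independent Gaussian noise to the scores, with variance equal to the remaining time, and follow the leader. This is Hannan's perturbed leader~\cite{Hannan} with a particular noise. Rules that simulate the rest of the game were known to be minimax for two and three experts~\cite{GPS}, and in a game with a loss budget~\cite{AWY}.

The proof does not find an optimal adversary, and it uses no regularity of the solution beyond convexity. We show instead that any adversary for a large number of experts can be imitated, with almost no loss, by an adversary for any much larger number. This forces the correction to converge. The imitation combines two classical devices, coalescent coupling~\cite{Lindvall} and the gradual revelation of a random vector through noisy observations~\cite{FKK,Eldan}. The new ingredient is a common noise, given to the experts that have not yet coalesced, which keeps enough of them available whatever the imitated adversary does.

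\section{Main results}\label{sec:main}

It is convenient to use gains $\pm1$, and so we set
\[
V_n(t,x)=2U_n(t,x/2),\qquad v_n(x)=2u_n(x/2).
\]
Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and let $\gamma=0.577\ldots$ be Euler's constant. Define $b_n$ by $n\Phi(-b_n)=1$, so that
\begin{equation}\label{eq:bn}
b_n^2=2\log n-\log(4\pi\log n)+o(1).
\end{equation}
For $t>0$ and $x\in\R^n$, $n\geq2$, let $\theta=\theta(t,x)$ be the unique number for which
\begin{equation}\label{eq:theta}
\sum_{i=1}^np_i=1,\qquad\text{where}\quad p_i=p_i(t,x)=\Phi(-z_i),\quad z_i=\frac{\theta-x_i}{\sqrt t}.
\end{equation}
Thus $\theta$ is the level that one expert is expected to exceed after time $t$, and $\theta(t,0)=b_n\sqrt t$.

We consider sequences of states $(t,x)=(t_n,x^n)\in(0,\infty)\times\R^n$, with $n$ running through an infinite set of integers, and we usually omit the index. Such a sequence is \emph{diffuse with scale} $\beta=\beta_n\to\infty$ if, for some constant $C$,
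\begin{equation}\label{eq:diffuse}
\beta/C\leq z_i\leq C\beta\quad\text{for all }i,
\qquad\text{and}\qquad\sum_ip_i\,|z_i/\beta-1|\to0 .
\end{equation}
A sequence $x^n$ is \emph{bounded} if $\sup_n\|x^n\|_\infty<\infty$. Since $\min_iz_i\leq b_n\leq\max_iz_i$, we always have
\begin{equation}\label{eq:z-b}
|z_i-b_n|\leq2\|x\|_\infty/\sqrt t .
\end{equation}
Hence every sequence with $\|x\|_\infty=o(\sqrt{t\log n})$ is diffuse with scale $b_n$.

We can now state our main result.

\begin{theorem}\label{thm:main}
There are constants $\kf$ and $\kg$ with
\begin{equation}\label{eq:constants}
\gamma<\kg\leq\kf<1\qquad\text{and}\qquad\kf\geq1-\log\tfrac54=0.776\ldots
\end{equation}
such that the following hold as $n\to\infty$.
\begin{enumerate}
\item[(i)] For every diffuse sequence $(t,x)$ with scale $\beta$,
\[
V_n(t,x)=\theta(t,x)+\sqrt t\;\frac{\kf+o(1)}{\beta}.
\]
\item[(ii)] For every bounded sequence $x$,
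\[
v_n(x)=\int_0^\infty e^{-t}\theta(t,x)\,dt+\frac{\sqrt\pi}2\,\frac{\kg+o(1)}{b_n}.
\]
\end{enumerate}
In particular, the minimax regret constants satisfy
\begin{equation}\label{eq:origin}
\begin{aligned}
U_n(1,0)^2&=\tfrac12\log n-\tfrac14\log(4\pi\log n)+\tfrac12\kf+o(1),\\
\tfrac4\pi\,u_n(0)^2&=\tfrac12\log n-\tfrac14\log(4\pi\log n)+\tfrac12\kg+o(1).
\end{aligned}
\end{equation}
\end{theorem}

The correction does not depend on $x$, and this determines the player's strategy. The functions $V_n(t,\cdot)$ and $v_n$ are convex, and below $\nabla$ may denote any subgradient.

\begin{theorem}\label{thm:player}
For every diffuse sequence $(t,x)$, and for every bounded sequence $x$, respectively,
\[
\bigl\|\nabla V_n(t,x)-p(t,x)\bigr\|_1\to0
\qquad\text{and}\qquad
\Bigl\|\nabla v_n(x)-\int_0^\infty e^{-t}p(t,x)\,dt\Bigr\|_1\to0 .
\]
The same holds with $p(t,x)$ replaced by the law of the index that maximizes $x_i+\sqrt t\,Z_i$, where the $Z_i$ are independent standard normal variables.
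\end{theorem}

The finite-horizon statement covers the states that occur in play. Appendix~\ref{sec:appendix} shows that, against an optimal adversary, the state after any fixed fraction of the game is diffuse with probability tending to one.

\begin{remark}
The limit is not exponential weights for any learning rate. For bounded $x$, the weight $p_i(1,x)$ is proportional to $(1+o(1))\exp(\theta x_i-x_i^2/2)$. Let the $x_i$ take the values $-1,0,1$, with multiplicities chosen so that each value has total weight $\frac13+o(1)$. Then exponential weights with any rate gives the three values total weights with $\omega_{-1}\omega_1/\omega_0^2\to e$.
\end{remark}

\begin{remark}
The theorems concern the PDEs, so the length of the game tends to infinity before $n$ does. We do not evaluate $\kf$ or $\kg$, we do not decide whether they are equal, and we give no rate of convergence. We also do not claim that playing $p(t,x)$ to the very end attains $\kf$, since the state stops being diffuse in the last $O(1/\log n)$ fraction of the game.
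\end{remark}

The proofs occupy two sections. Section~\ref{sec:derivation} constructs the coupling and proves the two expansions. Section~\ref{sec:constants} proves \eqref{eq:constants} and deduces Theorem~\ref{thm:player}.

\section{Derivation of the many-expert formula}\label{sec:derivation}

We first rescale the problem near the level $\theta$ in Section~\ref{sec:scale}. Section~\ref{sec:imitation} contains the coupling. We apply it once in Section~\ref{sec:finite}, and once in each of many short time windows in Section~\ref{sec:geometric}.

\subsection{Systems of particles and the extreme-value scale}\label{sec:scale}

Let $\mathcal C_n$ be the set of matrices $\E\,\sigma\sigma^\top$, where $\sigma$ is a random vector in $\{-1,1\}^n$. A \emph{system} is a continuous adapted process $X$ in $\R^n$, on some filtered probability space, whose increments form a martingale with $d\langle X\rangle/dt\in\mathcal C_n$. We call its coordinates \emph{particles}. Each particle is a Brownian motion in the common filtration. The solutions have the standard control representations
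\begin{equation}\label{eq:control}
V_n(t,x)=\sup_X\E\max_iX_i(t),\qquad
v_n(x)=\sup_X\int_0^\infty e^{-t}\,\E\max_iX_i(t)\,dt,
\end{equation}
over systems with $X(0)=x$. These are recorded in~\cite[Section~2]{CDc} with one driving Brownian motion and controls in $\{0,1\}^n$. Subtracting half of that Brownian motion from every coordinate centers the controls without changing the expected payoff. Allowing convex combinations of the covariances, and arbitrary filtrations, changes neither the Hamiltonian nor the value~\cite{ENJ,FS}.

Let $(t,x)$ be diffuse and let $X(0)=x$. With $\lambda=\beta/\sqrt t$, the \emph{zoom of $X$ at $t$} is the system
\[
\widehat X_i(s)=\lambda\bigl(X_i(t+s/\lambda^2)-\theta(t,x)\bigr),\qquad s\geq-\beta^2 .
\]
We write
\[
\overline X(s)=\max_i\widehat X_i(s)-\frac s2,\qquad
\Lambda(s,y)=\sum_i\P\Bigl(\widehat X_i(s)>\frac s2+y\Bigr).
\]
The function $\Lambda$ does not depend on the choice of system. We say that $X$ has an \emph{$\eps$-reserve} if there are independent Brownian motions $\widetilde X_i$ started at $x_i$, and each index is independently reserved with probability $\eps$, such that $X_i=\widetilde X_i$ for every reserved $i$.

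\begin{lemma}\label{lem:scale}
For a diffuse sequence the following hold, uniformly for $s$ in bounded sets.
\begin{enumerate}
\item[(i)] $\Lambda(s,y)\to e^{-y}$ for every $y\in\R$.
\item[(ii)] $\sum_i\E(\widehat X_i(s)-s/2)_+\to1$, and $\limsup\E\,\overline X(s)_+^2\leq C'$.
\item[(iii)] If $X$ has an $\eps$-reserve, then $\limsup\E\,\overline X(s)_-^2\leq C_\eps$.
\item[(iv)] If the particles are independent, then $\E\,\overline X(s)\to\gamma$.
\end{enumerate}
The constants depend only on $C$ and $\eps$. At $s=0$, the two second-moment bounds require only the first condition in \eqref{eq:diffuse}.
\end{lemma}

\begin{proof}
Put $\beta'=\sqrt{\beta^2+s}$. The $i$th term of $\Lambda$ is $\Phi(-z_i'-y/\beta')$, where
\[
z_i'=\frac{\beta z_i+s/2}{\beta'}=z_i+\frac{s(1-z_i/\beta)}{2\beta}+O(\beta^{-3}).
\]
As $z\to\infty$ with $u=O(1/z)$, we have
\begin{equation}\label{eq:mills}
\Phi(-z-u)=(1+o(1))\,e^{-zu}\,\Phi(-z).
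\end{equation}
Together with \eqref{eq:diffuse} this proves (i). A shift of the Gaussian integral gives
\begin{equation}\label{eq:tails}
\Phi(-z-u)\leq e^{-zu}\Phi(-z)\quad(u\geq0),\qquad
\Phi(-z+u)\geq e^{zu/2}\Phi(-z)\quad(0\leq u\leq z).
\end{equation}
Hence for large $n$ we have $\Lambda(s,y)\leq2e^{-y/(2C)}$ for $y\geq0$, and $\Lambda(s,-y)\geq\frac12e^{y/(4C)}$ for $0\leq y\leq\beta^2/(2C)$. The first bound and (i) give (ii).

With a reserve, $\P(\overline X(s)\leq-y)\leq\exp(-\eps\Lambda(s,-y))$. This controls the range $y\leq\beta^2/(2C)$. For larger $y$ the probability is doubly exponentially small in $\beta^2$, and it is also bounded by the Gaussian tail of one particle. That range therefore contributes $o(1)$ to the second moment, which proves (iii). For independent particles, (i) gives $\P(\overline X(s)\leq y)\to\exp(-e^{-y})$. This law has mean $\gamma$, so (iv) follows from (ii) and (iii).
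\end{proof}

We give a particle at position $y$ at time $s$ the \emph{mass} $e^{y-s/2}$. The mass of each particle is a martingale. By Lemma~\ref{lem:scale}(i), the expected mass of a zoomed system in a bounded interval converges to the length of the interval.

\subsection{Imitating one system by another}\label{sec:imitation}

Given $K\geq1$, an integer $k$ and $\tau>0$, divide $J=[-K\sqrt\tau,K\sqrt\tau)$ into intervals $J_1,\dots,J_k$ of length $\ell=2K\sqrt\tau/k$, and put $s_0=-\tau-\ell$. A particle at position $y$ at time $s$ is in \emph{cell} $a$ if $y-s\in J_a$.

\begin{proposition}\label{prop:imitation}
Let $\eps,\eta\in(0,1)$ and $R,K\geq1$. There is $k$ such that the following holds for all sufficiently large $\tau$. Let $Y$ be a system on $[-\tau,\infty)$, with any number of particles and random initial positions, whose expected mass in each cell at time $-\tau$ is at most $(1+\eps)\ell$. Let $x$ be a finite configuration with mass at least $(1+3\eps)\ell$ in each cell at time $s_0$. Then one can construct a copy of $Y$ and a system $X$ with $X(s_0)=x$ such that, for every $s\geq-\tau/4$,
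\begin{equation}\label{eq:imitation}
\P\Bigl(\text{some $j$ has }Y_j(-\tau)+\tau\in J\text{ and }Y_j(s)>\max\bigl\{\tfrac s2-R,\ \max_iX_i(s)\bigr\}\Bigr)\leq\eta .
\end{equation}
\end{proposition}

\begin{proof}
Choose $k$ with $640e^RK^2/(\eps k)\leq\eta/3$, and put $H=6k/\eta$. All limits in the proof are as $\tau\to\infty$, uniformly in $Y$ and $x$. We write $\Ex(N)=\exp(N-\frac12\langle N\rangle)$.

\emph{Group $a$} consists of the particles of $x$ in cell $a$ at time $s_0$ and the particles of $Y$ in cell $a$ at time $-\tau$. We will pair particles of $X$ with particles of $Y$ in the same group. Until it is paired, a particle of $X$ in group $a$ moves by
\begin{equation}\label{eq:free}
dX_i=d\Theta_a+dZ_i,\qquad dZ_i=\sqrt{1-d\langle\Theta_a\rangle/ds}\;dB_i .
\end{equation}
Here the $B_i$ are new independent Brownian motions, $\Theta_a$ is a martingale defined below, and $\Theta_a(s_0)=Z_i(s_0)=0$. We define $Z_i$ by this formula also after pairing. Particles of $x$ outside the cells move independently. For $s\geq-\tau$, let $A_a(s)$ be the mass of the unpaired particles of $Y$ in group $a$, with $A_a(-\tau)$ taken before any pairing.

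\smallskip
\emph{Step 1: reproducing the cell masses of $Y$.}
Put $\mu_a=\min\{A_a(-\tau)/\ell,H\}+\eps$. Then $\eps\leq\mu_a\leq H+1$ and $\E\mu_a\leq1+2\eps$. During $[s_0,-\tau)$ we reveal only the $B_i$ and the observation
\[
O(u)=c\,u\,\mu+W(u),\qquad u=s-s_0,\qquad c=\frac{\eps}{k(H+1)^2},
\]
where $W$ is an independent Brownian motion in $\R^k$. Let $m(u)$ and $\Sigma(u)$ be the conditional mean and covariance of $\mu$. The filtering equation~\cite{FKK} states that $dm=c\,\Sigma\,d\overline W$, where $\overline W$ is a Brownian motion in the observed filtration. Define $d\Theta_a=dm_a/m_a$. The choice of $c$ gives $\sum_ad\langle\Theta_a\rangle\leq ds$, and $\Ex(\Theta_a)_{-\tau}=m_a(\ell)/m_a(0)$.

Comparing $m(\ell)$ with the estimator $O(\ell)/(c\ell)$ gives $\E|m(\ell)-\mu|^2\leq k/(c^2\ell)\to0$. Let $\mathcal A$ be the event that $A_a(-\tau)\leq H\ell$ and $m_a(\ell)\geq\mu_a-\eps$ for every $a$. Then $\P(\mathcal A^c)\leq\eta/3+o(1)$, and on $\mathcal A$,
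\begin{equation}\label{eq:start}
\frac{A_a(-\tau)}{\Ex(\Theta_a)_{-\tau}}\leq\ell\,m_a(0)\leq(1+2\eps)\ell .
\end{equation}

\smallskip
\emph{Step 2: pairing.}
From time $-\tau$ on, we add the filtration of $Y$. The increments of $Y$ remain a martingale, because $W$ and the $B_i$ are independent of $Y$. Put
\begin{equation}\label{eq:common}
d\Theta_a=\sum_j\pi_j\,dY_j,\qquad\pi_j=\frac{e^{Y_j(s)-s/2}}{A_a(s)},
\end{equation}
where the sum is over the unpaired particles of $Y$ in group $a$, and is zero if there are none. When unpaired particles $X_i$ and $Y_j$ of the same group meet, we pair them, breaking ties by index, and set $X_i=Y_j$ from then on. There are finitely many pairings. Between them, \eqref{eq:free} and \eqref{eq:common} are explicit stochastic integrals, so $X$ is well defined.

We check that $X$ is a system. After time $-\tau$, represent the covariance of $Y$ by a random sign vector $\sigma$, and put $\vartheta_a=\sum_j\pi_j\sigma_j\in[-1,1]$. Before time $-\tau$, the covariance of $\Theta$ has trace at most one. By the spectral theorem it equals $\E\,\vartheta\vartheta^\top$ for a random vector with $|\vartheta|\leq1$. In both cases, give the unpaired particles of group $a$ conditionally independent signs with mean $\vartheta_a$. Give each paired particle the sign of its partner, and give all other particles independent fair signs. The second moments of these signs are the entries of $d\langle X\rangle/ds$.

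\smallskip
\emph{Step 3: unpaired particles of $X$ remain available.}
Fix a group and drop the index $a$. Put $s_1=-3\tau/4$. Let $q_i$ be the initial masses of the particles of $X$ in the group, and let $Q=\sum_iq_i\geq(1+3\eps)\ell$. An unpaired particle has mass $q_i\Ex(Z_i)\Ex(\Theta)$. Define
\[
F(s)=\sum_{i\text{ unpaired}}q_i\,\Ex(Z_i)_s .
\]
Between pairings $dA=A\,d\Theta$, so $A/\Ex(\Theta)$ is constant. At a pairing the two particles have equal mass, so $F$ and $A/\Ex(\Theta)$ decrease by the same amount. If $T_i$ is the pairing time of $X_i$, it follows that
\begin{equation}\label{eq:balance}
F(s_1)-\frac{A(s_1)}{\Ex(\Theta)_{s_1}}
=\sum_iq_i\,\Ex(Z_i)_{s_1\wedge T_i}-\frac{A(-\tau)}{\Ex(\Theta)_{-\tau}} .
\end{equation}
The stopped martingales $\Ex(Z_i)$ are orthogonal, with second moments at most $e^{\tau/4+\ell}$, and $q_i\leq e^{K\sqrt\tau-\tau/2}$. The sum in \eqref{eq:balance} therefore has mean $Q$ and variance $o(Q)$. On $\mathcal A$ the last term is at most $(1-\eps/4)Q$, by \eqref{eq:start}. Hence on $\mathcal A$, outside an event of probability $o(1)$,
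\begin{equation}\label{eq:available}
F(s_1)\geq\eps Q/5 .
\end{equation}

\smallskip
\emph{Step 4: few particles of $Y$ remain unpaired.}
Let $\mathcal G$ be the event that $|\Theta|\leq\ell$ and $\langle\Theta\rangle\leq\ell$ on $[s_0,s_1]$. We claim that
\begin{equation}\label{eq:crossing}
\E\bigl[F(s_1)A(s_1);\,\mathcal G\bigr]\leq\frac{16\ell}{\sqrt\tau}\,Q\,\E A(-\tau).
\end{equation}
Let $\widetilde q_j$ be the mass of $Y_j$ at time $-\tau$ if $Y_j$ belongs to the group, and zero otherwise. The pair $(i,j)$ contributes
\[
q_i\,\E\widetilde q_j\cdot\P_{ij}\bigl(\mathcal G\text{ holds, and both particles are unpaired at }s_1\bigr)
\]
to the left side, where for $\E\widetilde q_j>0$ the probability measure $\P_{ij}$ has density
\[
\frac{\widetilde q_j}{\E\widetilde q_j}\;\Ex(Z_i)_{s_1}\;\Ex\bigl(Y_j-Y_j(-\tau)\bigr)_{s_1}.
\]
Since $\langle\Theta\rangle+\langle Z_i\rangle=s-s_0$, while $X_i$ is unpaired we have
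\[
X_i-Y_j=N+\Theta-\langle\Theta\rangle,\qquad
N(s)=(x_i-s_0)+\bigl(Z_i(s)-\langle Z_i\rangle_s\bigr)-\bigl(Y_j(s)-s\bigr).
\]
The martingales $Z_i$ and $Y_j$ are orthogonal. By Girsanov's theorem, $N$ is a $\P_{ij}$-martingale on $[-\tau,s_1]$ with $d\langle N\rangle\geq ds$. Given $W$ and $Y(-\tau)$, the variable $Z_i(-\tau)-\langle Z_i\rangle_{-\tau}$ is centered Gaussian under $\P_{ij}$, with variance at most $\ell$. The numbers $x_i-s_0$ and $Y_j(-\tau)+\tau$ lie in the same interval $J_a$. Thus $\E_{ij}|N(-\tau)|\leq2\ell$.

If both particles are unpaired at $s_1$, then they have never met. On $\mathcal G$, the process $N$ then stays above $-2\ell$ or stays below $2\ell$ for a time $\tau/4$. By a time change and the reflection principle, this has probability at most $4(\E_{ij}|N(-\tau)|+2\ell)/\sqrt\tau\leq16\ell/\sqrt\tau$. Summing over the pairs proves \eqref{eq:crossing}. Consequently
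\begin{equation}\label{eq:left}
\E\bigl[A(s_1);\,\mathcal G\text{ and \eqref{eq:available} hold}\bigr]\leq\frac{160\,\ell^2}{\eps\sqrt\tau}.
\end{equation}

To treat $\mathcal G^c$, write $\Theta=B(\langle\Theta\rangle)$ for a Brownian motion $B$. With probability tending to one, $|B|\leq\ell$ on $[0,\ell]$ and $B(u)-u/2\leq-\ell/4$ for all $u\geq\ell$. On the intersection of this event with $\mathcal G^c$ we have $\langle\Theta\rangle_{s_1}>\ell$, and so $\Ex(\Theta)_{s_1}\leq e^{-\ell/4}$. Since $A/\Ex(\Theta)$ is nonincreasing, \eqref{eq:start} then gives $A(s_1)\leq3\ell e^{-\ell/4}$ on $\mathcal A$.

\smallskip
\emph{Step 5: conclusion.}
Let $s\geq-\tau/4$ and $D=s-s_1\geq\tau/2$. The inequality $-u^2/(2D)\leq D/2-u$, used in the Gaussian density, gives
\[
\P\bigl(Y_j(s)>\tfrac s2-R\bigm|\mathcal F_{s_1}\bigr)\leq\frac{e^R}{\sqrt{2\pi D}}\,e^{Y_j(s_1)-s_1/2}.
\]
The particle in \eqref{eq:imitation} must be unpaired at time $s_1$. So the probability in \eqref{eq:imitation} is at most
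\[
\E\min\Bigl\{1,\ \frac{e^R}{\sqrt\tau}\sum_aA_a(s_1)\Bigr\}
\leq\frac\eta3+\frac{160e^Rk\ell^2}{\eps\tau}+o(1)\leq\frac{2\eta}3+o(1).\qedhere
\]
\end{proof}

\subsection{The finite horizon}\label{sec:finite}

We now prove the expansion in Theorem~\ref{thm:main}(i). For a diffuse sequence put
\[
c_n=\frac{\beta}{\sqrt t}\bigl(V_n(t,x)-\theta(t,x)\bigr)=\sup_X\E\,\overline X(0).
\]
Lemma~\ref{lem:scale} gives $\gamma-o(1)\leq c_n\leq1+o(1)$; the upper bound is the argument of Lai and Robbins~\cite{LR}. Consider a second diffuse sequence, indexed by $N$, with values $c_N'$. It suffices to prove
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}c_n\leq\liminf_{N\to\infty}c_N',
\end{equation}
since then all diffuse sequences have a common limit, which we call $\kf$. With Section~\ref{sec:geometric} in mind, we compare the two sequences on a whole window of times.

Fix $\eps\in(0,\frac1{10})$, and let $C_\eps\geq1$ strictly exceed the second-moment bounds of Lemma~\ref{lem:scale} for both sequences. Choose $R\geq1$ and $\eta\leq\eps/C_\eps$, and then $K\geq1$, so that
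\begin{equation}\label{eq:parameters}
C_\eps/R+2\sqrt{3\eta C_\eps}\leq\eps,\qquad 2e^R\,\Phi(-\eta K)\leq\eta/2 .
\end{equation}
Take $k$ from Proposition~\ref{prop:imitation}, take $\tau$ large, and put $L=2(1-\eta)K\sqrt\tau$. All of these are fixed before $n$ and $N$ grow.

Let $Y$ be any system started from the first sequence. For large $n$, its zoom $\widehat Y$ satisfies the mass hypothesis of Proposition~\ref{prop:imitation}. Moreover
\begin{equation}\label{eq:outside}
\sum_j\P\bigl(\widehat Y_j(s)>\tfrac s2-R,\ \widehat Y_j(-\tau)+\tau\notin J\bigr)\leq\eta\qquad(|s|\leq L).
\end{equation}
To see this, subtract from $\Lambda(s,-R)$ the part with $\widehat Y_j(-\tau)+\tau\in J$, and apply Lemma~\ref{lem:scale}(i) at the times $s$ and $-\tau$. After completing a square, the sum converges uniformly in $s$ to
\[
\int_{-R}^\infty e^{-y}\,\P\bigl(y-\tfrac s2+\sqrt{\tau+s}\,Z\notin J\bigr)\,dy ,
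\]
where $Z$ is standard normal. Since $|s|/2\leq(1-\eta)K\sqrt\tau$, this is less than $\eta$ for large $\tau$, by \eqref{eq:parameters}.

We construct a system $X$ for the second sequence. Start with independent Brownian motions $\widetilde X_i$ and an $\eps$-reserve. Raise all zoomed positions by $5\eps$, and call an unreserved particle \emph{eligible} if its raised position lies in one of the cells at time $s_0$. The expected eligible mass in a cell tends to
\[
(1-\eps)e^{5\eps}\ell\geq\bigl(1+\tfrac72\eps\bigr)\ell .
\]
Its variance is at most $e^{K\sqrt\tau-\tau/2}$ times its mean. So for large $\tau$ and $N$, with probability at least $1-\eta/2$, every cell has eligible mass at least $(1+\frac{13}4\eps)\ell$. If every cell has mass at least $(1+3\eps)\ell$, we move the eligible particles as in Proposition~\ref{prop:imitation}, using an independent copy of $\widehat Y$. All other particles keep following $\widetilde X$.

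Let $\mathcal B$ be the event that some cell has too little mass, or that the event in \eqref{eq:imitation} occurs, or that one of the events in \eqref{eq:outside} occurs. Then $\P(\mathcal B)\leq3\eta$. Outside $\mathcal B$, either $\overline Y(s)\leq-R$ or $\overline Y(s)\leq\overline X(s)+5\eps$. Therefore
\[
\overline Y(s)-\overline X(s)\leq5\eps+\bigl(\overline X(s)_--R\bigr)_++\bigl(\overline Y(s)_++\overline X(s)_-\bigr)\mathbf 1_{\mathcal B}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:parameters},
\begin{equation}\label{eq:window}
\E\,\overline X(s)\geq\E\,\overline Y(s)-6\eps\qquad(|s|\leq L).
\end{equation}
Taking $s=0$ gives $c_N'\geq c_n-6\eps$ for all large $n$ and $N$. This proves \eqref{eq:limsup}.

\subsection{Geometric stopping}\label{sec:geometric}

We now prove the expansion in Theorem~\ref{thm:main}(ii). Let $\|x\|_\infty\leq C_0$ with $C_0\geq1$, and write $b=b_n$ and $\theta(t)=\theta(t,x)$. Put
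\[
r_X(t)=\frac b{\sqrt t}\bigl(\E\max_iX_i(t)-\theta(t)\bigr),\qquad
\rho(t)=\frac2{\sqrt\pi}\sqrt t\,e^{-t},\qquad
d_n=\sup_X\int_0^\infty\rho\,r_X\,dt .
\]
Here $\rho$ is a probability density. By \eqref{eq:control}, we must show that $d_n$ has a limit $\kg$ that does not depend on the bounded sequence.

Let $t_*=(4C_0/b)^2$. For $t\leq t_*$, both $\theta(t)$ and $\E\max_iX_i(t)$ are $O(1)$, so these times contribute $O(bt_*)=o(1)$ to the integral. For $t\geq t_*$, \eqref{eq:z-b} gives $b/2\leq z_i\leq3b/2$. Then $r_X(t)\leq2$ by \eqref{eq:tails}, and $r_X(t)\geq-C_\eps$ if $X$ has an $\eps$-reserve. Independent particles give $d_n\geq\gamma-o(1)$.

For $t$ in compact subsets of $(0,\infty)$, the states $(t,x)$ are uniformly diffuse with scale $b$. Differentiating \eqref{eq:theta} shows that $2\sqrt t\,\theta'(t)$ is a weighted mean of the $z_i$. Hence, uniformly for such $t$,
\begin{equation}\label{eq:theta-prime}
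z_i=(1+o(1))\,b,\qquad\theta'(t)=(1+o(1))\frac b{2\sqrt t}.
\end{equation}
For the zoom at $t$ and bounded $s$, it follows that
\begin{equation}\label{eq:r-zoom}
r_X\bigl(t(1+s/b^2)\bigr)=(1+o(1))\,\E\,\overline X(s)+o(1).
\end{equation}

Consider two bounded sequences, with values $d_n$ and $d_N'$. Choose the parameters as in Section~\ref{sec:finite}. Before choosing $\tau$, also fix $T$ with $\int_{1/T}^T\rho\geq1-\eta$.

\smallskip
\emph{A good window for the first sequence.}
Let $Y$ be optimal for $d_n$ up to $o(1)$, and put $f=2-r_Y$, which is nonnegative on $[t_*,\infty)$. For $|s|\leq L$, a change of variables gives
\[
\int_{1/T}^T\rho(t)\,f\bigl(t(1+s/b^2)\bigr)\,dt\leq(1+o(1))\int_{t_*}^\infty\rho f\,dt\leq2-d_n+o(1).
\]
Average over $s$ and use \eqref{eq:r-zoom}. For large $n$ we find $t\in[1/T,T]$ such that the zoom of $Y$ at $t$ satisfies
\begin{equation}\label{eq:good-window}
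\frac1{2L}\int_{-L}^L\E\,\overline Y(s)\,ds\geq d_n-4\eta .
\end{equation}
Fix such an $n$ and this zoom $\widehat Y$.

\smallskip
\emph{Repeating the window for the second sequence.}
From now on $b=b_N$, and $x$ and $\theta$ refer to the second sequence. Put $L'=4(1+\eta)K\sqrt\tau$, and consider the horizons
\[
t_m=T^{-1}(1+L'/b^2)^m\leq T,\qquad m\geq0 .
\]
Start again with independent Brownian motions $\widetilde X_i$ and an $\eps$-reserve. Define eligibility for $m$ from the zoom of $\widetilde X$ at $t_m$. It is decided at the time $u_m=t_m(1+s_0/b^2)$. At that time we \emph{recruit} the particles that are eligible for $m$ and for no smaller index. If every cell receives mass at least $(1+3\eps)\ell$, we move the recruits as in Proposition~\ref{prop:imitation}, with a new independent copy of $\widehat Y$. The sets of recruits are disjoint and are driven by independent noises, so this defines a system $X$.

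We must show that little eligible mass has been recruited earlier. Put
\[
\zeta_i(u)=\frac b{\sqrt u}\bigl(\widetilde X_i(u)-\theta(u)\bigr).
\]
By \eqref{eq:theta-prime}, for large $N$ eligibility for $m$ confines $\zeta_i(u_m)$ to a bounded interval of length $2K\sqrt\tau+1$ that does not depend on $m$. Let $1\leq j\leq m$, and put
\[
\omega=\sqrt{u_{m-j}/u_m},\qquad D_j=b^2(1-\omega).
\]
By the Brownian bridge formula, given $\zeta_i(u_m)=\zeta$, the variable $\zeta_i(u_{m-j})$ is Gaussian with variance $b^2(1-\omega^2)\leq2D_j$ and mean
\[
\omega\zeta-b\bigl(z_i(u_{m-j})-\omega z_i(u_m)\bigr)=\zeta-(1+o(1))D_j .
\]
The last equality holds for bounded $\zeta$ because, by \eqref{eq:theta-prime}, the function $z_i(u)/\sqrt u=(\theta(u)-x_i)/u$ has derivative $-(1+o(1))\,b/(2u^{3/2})$.

Now $D_j\geq D_1\to2(1+\eta)K\sqrt\tau$, so $2K\sqrt\tau+1\leq(1-\eta/2)D_j$ for large $\tau$ and $N$. A particle that is eligible for $m$ was therefore eligible for $m-j$ with conditional probability at most $\exp(-\eta^2D_j/36)$. Since $\omega\geq1/T$, we have $D_j\geq c_T\,jL'$ with $c_T>0$. The sum over $j$ thus tends to zero as $\tau\to\infty$, uniformly in $m$ and in large $N$. By Markov's inequality, for large $\tau$ the probability that some cell loses mass more than $\eps\ell/4$ is at most $\eta/2$. So with probability at least $1-\eta$ every cell receives enough mass, and \eqref{eq:window} holds for the zoom of $X$ at each $t_m$.

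The windows $\{t_m(1+s/b^2):|s|\leq L\}$ are disjoint, and $\rho$ is constant on each up to a factor $1+o(1)$. The $\rho$-measure of their union tends to
\[
\frac{2L}{L'}\int_{1/T}^T\rho\geq1-3\eta .
\]
By \eqref{eq:window}, \eqref{eq:r-zoom} and \eqref{eq:good-window}, the average of $r_X$ over each window is at least $d_n-4\eta-6\eps-o(1)$. At the other times $t\geq t_*$ we have $r_X\geq-C_\eps$. Since $\eta C_\eps\leq\eps$, we obtain $\liminf_Nd_N'\geq d_n-O(\eps)$, with an absolute implied constant. Hence $\limsup d_n\leq\liminf d_N'$, which proves that the limit $\kg$ exists and is the same for all bounded sequences.

\section{Bounds on the constants and the minimax player}\label{sec:constants}

In Sections~\ref{sec:coins}--\ref{sec:strict} we work at $x=0$ and write $b=b_n$. We use the function
\[
I(p)=\phi\bigl(\Phi^{-1}(p)\bigr),\qquad I(0)=I(1)=0 .
\]
It is concave and symmetric about $\frac12$, it satisfies $II''=-1$, and $I(p)\sim p\sqrt{2\log(1/p)}$ as $p\to0$. It appears in the theorem of Mertens and Zamir~\cite{MZ} on the maximal variation of a bounded martingale; see~\cite{Sandomirskiy} for martingales of probability vectors.

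\subsection{Independent coin flips are not optimal}\label{sec:coins}

\begin{proposition}\label{prop:coins}
$\kg>\gamma$.
\end{proposition}

\begin{proof}
We use Slepian's interpolation~\cite{Slepian}. Let $t_m=(1+b^{-2})^m$ for $m\geq0$. The particles move independently until time $1$. During $[t_m,t_{m+1}]$, the two particles that lead at time $t_m$ move in opposite directions, and the others move independently.

For a set $S$ of indices, $\mathcal H^S(t,x)=\E\max_{l\in S}(x_l+\sqrt t\,Z_l)$ solves the heat equation, and for distinct $i,j\in S$,
\begin{equation}\label{eq:mixed}
-\mathcal H^S_{x_ix_j}=\frac1t\int_\R\phi\Bigl(\frac{y-x_i}{\sqrt t}\Bigr)\phi\Bigl(\frac{y-x_j}{\sqrt t}\Bigr)
\prod_{l\in S\setminus\{i,j\}}\Phi\Bigl(\frac{y-x_l}{\sqrt t}\Bigr)dy\geq0 .
\end{equation}
With $(i,j)$ denoting the current pair, It\^o's formula gives
\begin{equation}\label{eq:slepian}
\E\max_{l\in S}X_l(t)=\mathcal H^S(t,0)-\E\int_{1\wedge t}^t\mathcal H^S_{x_ix_j}\bigl(t-u,X(u)\bigr)\,du\geq\mathcal H^S(t,0).
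\end{equation}
In particular $r_X(t)\geq\gamma-o(1)$ for all $t$.

Zoom at $t_m$, and apply \eqref{eq:slepian} to each half of the indices. At zoomed time zero, the maximum over each half has mean bounded below, and its positive part has bounded mean. So there is $R$ such that, at each zoomed time $u\in[0,1]$, both chosen particles lie in $[-R,R]$ with probability at least $\frac12$.

Let $t\in[t_{m+2},t_{m+3}]$, which corresponds to a zoomed time $s\in[2,3+o(1)]$. The sum $\sum_l\Phi((\widehat X_l(u)-4)/\sqrt{s-u})$ has mean $\Lambda(s,4-s/2)<\frac1{10}$. Thus, with probability at least $\frac45$, the product in \eqref{eq:mixed} at $(s-u,\widehat X(u))$ is at least $\frac12$ for all $y\geq4$. Now let $S$ contain all indices. Keep only the times in $[t_m,t_{m+1}]$ in \eqref{eq:slepian}, and only the zoomed levels $y\in[4,5]$ in \eqref{eq:mixed}. This gives $r_X(t)\geq\gamma+c-o(1)$ for all $t\geq t_2$, with an absolute constant $c>0$. Hence $\kg\geq\gamma+c\int_1^\infty\rho$.
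\end{proof}

\subsection{An explicit subsolution}\label{sec:subsolution}

For the finite horizon we obtain a numerical bound from a subsolution, following the method of~\cite{KKWa}. Put $g(\nu)=\nu I(1/\nu)$ for $\nu\geq1$. This function is increasing, and the Gaussian tail expansion gives
\begin{equation}\label{eq:g}
g(\alpha n)=b+\frac{1+\log\alpha+o(1)}b,
\end{equation}
locally uniformly in $\alpha>0$.

\begin{proposition}\label{prop:subsolution}
For every $n\geq2$ we have $V_n(1,0)\geq g\bigl((4n+1)/5\bigr)$.
\end{proposition}

\begin{proof}
Define
\[
h(p)=\frac{4+p}5\,I\Bigl(\frac{5p}{4+p}\Bigr)=p\,g\Bigl(\frac{4+p}{5p}\Bigr)=\frac45(1-p)\,g\Bigl(\frac{4+p}{4(1-p)}\Bigr).
\]
The last two expressions give $\frac45I\leq h\leq I$, and $II''=-1$ gives $-1/h''=(1+p/4)^2h$. Let
\[
\Psi(t,x)=\max_p\Bigl\{p\cdot x+\sqrt t\sum_ih(p_i)\Bigr\},
\]
where the maximum is over probability vectors. Since $h'(0+)=\infty$, the maximizer $p$ is interior and depends smoothly on $(t,x)$. Put $w_i=-1/h''(p_i)$ and $S=\sum_iw_i$. Differentiating the optimality conditions gives, for $\sigma\in\{-1,1\}^n$,
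\[
\partial_t\Psi=\frac1{2\sqrt t}\sum_ih(p_i),\qquad
\sigma^\top\nabla^2\Psi\,\sigma=\frac1{\sqrt t}\Bigl(S-\frac{(\sigma\cdot w)^2}S\Bigr).
\]
By concavity, $1-(1+p/4)^{-2}\geq p/3$ on $[0,1]$, so $S-\sum_ih(p_i)\geq\frac13\sum_ip_iw_i$. Therefore $\partial_t\Psi\leq\frac12\sigma^\top\nabla^2\Psi\,\sigma$ provided $\Delta=|\sigma\cdot w|$ satisfies
\begin{equation}\label{eq:partition}
\Delta\leq S/3\qquad\text{and}\qquad\Delta\leq\sum_ip_iw_i .
\end{equation}

Concavity and symmetry give $I(p_i)\leq\sum_{j\neq i}I(p_j)$, and $I(p_j)\geq\min(2p_j,1)I(p_i)$ for $j\neq i$. The ratios $w_i/I(p_i)$ lie in $[\frac45,\frac{25}{16}]$, so they differ by a factor less than two. It follows that
\[
w_i\leq2S/3\qquad\text{and}\qquad p_j(w_i-w_j)\leq w_j\quad(j\neq i).
\]
Order the weights decreasingly, and put each in turn on the lighter of two sides. Suppose the final difference $\Delta$ is positive, and let $k$ be the last index put on the side that ends heavier. Then $\Delta\leq w_k-\sum_{j>k}w_j$. If $k=1$, then $\Delta=2w_1-S\leq S/3$. The case $k=2$ is impossible, since $w_2\leq w_1$. If $k\geq3$, then $\Delta\leq w_3\leq S/3$. Finally,
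\[
\sum_ip_iw_i\geq w_k-\sum_{j>k}p_j(w_k-w_j)\geq w_k-\sum_{j>k}w_j\geq\Delta .
\]
This proves \eqref{eq:partition}. Thus $\Psi$ is a subsolution of the equation $\partial_tV=\frac12\max_\sigma\sigma^\top\nabla^2V\sigma$ satisfied by $V_n$, and $\Psi-\max_ix_i=O(\sqrt t)$ uniformly in $x$. The comparison principle~\cite{DK} gives $V_n(1,0)\geq\Psi(1,0)=nh(1/n)=g((4n+1)/5)$.
\end{proof}

\subsection{Maximal dependence cannot be attained}\label{sec:strict}

\begin{proposition}\label{prop:strict}
$\kf<1$.
\end{proposition}

Equality would force exactly one particle to finish above zero. Near the end, the leader and the runner-up would then have to move in opposite directions, so that their sum stays constant. The same constraint forces this sum to rise from a negative value to zero.

\begin{proof}
Suppose $\kf=1$. Let $X$ denote the zooms at $t=1$ of systems started at the origin, chosen so that $\E\max_iX_i(0)\to1$. Write $X_{(1)}\geq X_{(2)}\geq\cdots$ for the ranked positions. By Lemma~\ref{lem:scale}(ii),
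\[
\sum_iX_i(0)_+-X_{(1)}(0)=X_{(1)}(0)_-+\sum_{j\geq2}X_{(j)}(0)_+\longrightarrow0\quad\text{in }L^1 .
\]
Let $\mathcal N$ be the number of particles that finish above zero, so that $\E\mathcal N=1$. The expected number that finish in $[-\delta,\delta]$ tends to $2\sinh\delta$. Hence $\P(\mathcal N\neq1)\to0$, and $\E|\mathcal N-1|=2\P(\mathcal N=0)\to0$. Consider the martingale
\[
M(s)=\E[\mathcal N\mid\mathcal F_s]=\sum_i\Phi\bigl(X_i(s)/\sqrt{|s|}\bigr),\qquad s<0 .
\]
Doob's inequality gives $\sup|M-1|\to0$ in probability. Stopping when $|M-1|$ reaches a small level shows that $\langle M\rangle_{0}\to0$ in probability too.

\smallskip
\emph{Step 1: a good event.}
There are $R\geq1$ and $\delta>0$ such that, for every small $\tau_2\in(0,1)$ and all large $n$, the following hold on an event $\mathcal G$ of probability at least $\frac12$:
\begin{enumerate}
\item[(a)] $\sup|M-1|+\langle M\rangle_0\leq\eps_n$, where $\eps_n\to0$ is deterministic;
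\item[(b)] $\sum_i\min\{1,e^{2X_i^*}\}\leq100$, where $X_i^*=\sup_{s\leq0}X_i(s)$;
\item[(c)] three particles stay above $-R$ during $[-1,0]$;
\item[(d)] one particle stays in $[\delta,R]$ during $[-\tau_2,0]$.
\end{enumerate}
For (b), the reflection principle gives $\sum_i\P(X_i^*>y)\leq2\Lambda(0,y)$. By the log-concavity of $\Phi$, we have $\Lambda(0,y)\leq e^{-3y/2}$ for $y\leq0$ and large $n$. So the sum in (b) has mean at most $8$.

For (c), fix a large $\tau_*$. By Lemma~\ref{lem:scale}(i), with high probability no particle is above $-\tau_*/4$ at time $-\tau_*$, and then each contributes at most $\frac1{10}$ to $M(-\tau_*)$. By (b), the particles below a sufficiently low fixed level contribute at most $\frac1{10}$ in total. By (a), at least three particles are then above that level. Their later increments are Brownian, which gives (c) with high probability for large $R$.

For (d), with high probability some particle finishes above $2\delta$ and no particle ever exceeds $R$. Given $X_i(0)=y$, the process $X_i(-\tau)-y$ is a centered Brownian bridge plus the drift $-\tau(1+y/b^2)$. So the expected number of particles that finish in $[2\delta,R]$ but go below $\delta$ during $[-\tau_2,0]$ is small when $\tau_2$ is small.

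\smallskip
\emph{Step 2: the runner-up moves against the leader.}
Give the label $1$ to the leader at time $-\tau_2$. We work on $\mathcal G$ at times $-\tau$ with $\tau_1\leq\tau\leq\tau_2$, where $\tau_1>0$ will be fixed before $n\to\infty$. Put
\[
P_j=\Phi(X_j/\sqrt\tau),\qquad w_j=I(P_j),\qquad q=1-P_1 .
\]
For large $n$, (a) shows that the particle in (d) is the only positive one, so it has label $1$. Thus
\[
\Phi(-R/\sqrt\tau)\leq q\leq\Phi(-\delta/\sqrt\tau),\qquad\sum_{j\neq1}P_j=q+O(\eps_n).
\]
By (b), at most $m=\lceil100e^{4R}\rceil$ particles lie above $-2R$. The function $e^{-2y}\phi(y/\sqrt\tau)$ increases for $y\leq-2R$, so the remaining particles satisfy $\sum P_j\leq\sum w_j\leq m\,\phi(2R/\sqrt\tau)$. This is $o(q)$ as $\tau\to0$. By concavity, the particles $j\neq1$ above $-2R$ have $\sum w_j\leq mI((q+O(\eps_n))/m)$, and $mI(q/m)\sim I(q)=w_1$ as $q\to0$. We can therefore fix $\tau_2$ so small that, for any $\tau_1$ and all large $n$,
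\begin{equation}\label{eq:runner}
\max_{j\neq1}P_j\geq\frac q{2m},\qquad\sum_{j\neq1}w_j\leq\Bigl(1+\frac1{4m}\Bigr)w_1 .
\end{equation}

Call $j\neq1$ \emph{near} if $P_j\geq q/(4m)$, in which case $w_j\geq w_1/(4m)$. For a near $j$ and a sign vector with $\sigma_j=\sigma_1$,
\[
|\sigma\cdot w|\geq w_1+2w_j-\sum_{l\neq1}w_l\geq\frac{w_1}{4m}\geq\frac{\phi(R/\sqrt{\tau_1})}{4m}.
\]
Hence $(\sigma_1+\sigma_j)^2\leq C_1(\sigma\cdot w)^2$ for every sign vector, with $C_1$ independent of $n$. Since $dM=\tau^{-1/2}w\cdot dX$ and $d\langle X\rangle/ds\in\mathcal C_n$, we obtain
\begin{equation}\label{eq:near}
d\langle X_1+X_j\rangle\leq C_1\,d\langle M\rangle\qquad\text{while $j$ is near}.
\end{equation}
By (c) and \eqref{eq:runner}, there is $h>0$, independent of $n$, such that $X_j\leq X_{(2)}-h$ whenever $j\neq1$ is not near.

\smallskip
\emph{Step 3: the contradiction.}
Put $d=\frac12\sqrt{\tau_2}\,\Phi(-R/\sqrt{\tau_2})$. At time $-\tau_2$, properties (a) and (c) give $\max_{j\neq1}P_j\leq q-d/\sqrt{\tau_2}$. As $\Phi$ is $1$-Lipschitz, $X_1+X_{(2)}\leq-d$ at that time. At time $-\tau_1$, \eqref{eq:runner} gives $X_1+X_{(2)}\geq-2\sqrt{\tau_1}\log(2m)$, because $(\log\Phi)'\geq\frac12$ on the negative axis. Fix $\tau_1$ so that this lower bound is at least $-d/2$.

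For $\nu\geq2$ consider the smoothed sum and its weights,
\[
S=\frac1\nu\log\sum_{j\neq1}e^{\nu(X_1+X_j)},\qquad\pi_j=e^{\nu(X_1+X_j-S)} .
\]
On $\mathcal G$ we have $\sum_{j\neq1}e^{2(X_j-X_{(2)})}\leq m$, so $0\leq S-X_1-X_{(2)}\leq\nu^{-1}\log m$. Also, the indices that are not near have total weight at most $me^{-(\nu-2)h}$. By \eqref{eq:near} and (a), for large $n$,
\[
\Gamma=\int_{-\tau_2}^{-\tau_1}\sum_{j\neq1}\pi_j\,d\langle X_1+X_j\rangle\leq\Gamma_0:=5me^{-(\nu-2)h}\qquad\text{on }\mathcal G .
\]
By It\^o's formula, the increment of $S$ over $[-\tau_2,-\tau_1]$ is the sum of a drift at most $\nu\Gamma/2$ and a martingale with quadratic variation at most $\Gamma$. Choose $\nu$ so large that
\[
\nu^{-1}\log m\leq d/4,\qquad\nu\Gamma_0/2\leq d/8,\qquad64\,\Gamma_0/d^2<\tfrac12 .
\]
On $\mathcal G$ the process $S$ increases by at least $d/4$. The martingale therefore reaches $d/8$ with quadratic variation at most $\Gamma_0$. This has probability at most $64\Gamma_0/d^2<\frac12$, which contradicts $\P(\mathcal G)\geq\frac12$.
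\end{proof}

\subsection{Completion of the proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The expansions (i) and (ii) were proved in Sections~\ref{sec:finite} and~\ref{sec:geometric}. By \eqref{eq:control} and scaling, $v_n(0)\leq\frac{\sqrt\pi}2V_n(1,0)$, so $\kg\leq\kf$. The other inequalities in \eqref{eq:constants} follow from Propositions~\ref{prop:coins} and~\ref{prop:strict}, and from Proposition~\ref{prop:subsolution} with \eqref{eq:g}. At the origin,
\[
U_n(1,0)=\frac12\Bigl(b_n+\frac{\kf+o(1)}{b_n}\Bigr),\qquad
u_n(0)=\frac{\sqrt\pi}4\Bigl(b_n+\frac{\kg+o(1)}{b_n}\Bigr).
\]
Squaring and using \eqref{eq:bn} gives \eqref{eq:origin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:player}]
For the first assertion we may take $t=1$ by scaling. Let $\sigma\in\{-1,1\}^n$ be the vector of signs of $\nabla V_n(1,x)-p(1,x)$. Fix $h>0$ and put $x'=x+h\sigma/\beta$. Then $|\theta(1,x')-\theta(1,x)|\leq h/\beta$. By \eqref{eq:mills}, the weights at $x'$ and at $x$ differ by bounded factors, so $(1,x')$ is diffuse with the same scale. Summing the weights at $x'$ and using \eqref{eq:diffuse} gives
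\begin{equation}\label{eq:shift}
\beta\bigl(\theta(1,x')-\theta(1,x)\bigr)=\log\sum_ip_ie^{h\sigma_i}+o(1)\leq h\,p\cdot\sigma+\frac{h^2}2+o(1),
\end{equation}
where the inequality is Hoeffding's lemma. Apply Theorem~\ref{thm:main}(i) at both points. The constant $\kf$ cancels, and convexity gives
\[
h\,\sigma\cdot\nabla V_n(1,x)\leq\beta\bigl(V_n(1,x')-V_n(1,x)\bigr)\leq h\,p\cdot\sigma+\frac{h^2}2+o(1).
\]
Thus $\limsup\|\nabla V_n-p\|_1\leq h/2$, and we let $h\to0$.

For geometric stopping, let $\sigma$ be the vector of signs of the corresponding difference, and put $x'=x+h\sigma/b_n$. The quantity
\[
b_n\bigl(\theta(t,x')-\theta(t,x)\bigr)-h\,p(t,x)\cdot\sigma
\]
is at most $2h$. By \eqref{eq:shift} and scaling, its upper limit for fixed $t$ is at most $h^2/(2\sqrt t)$. Integrate against $e^{-t}$, and use Fatou's lemma, Theorem~\ref{thm:main}(ii) and convexity. The upper limit of the norm is at most $h\sqrt\pi/2$, and again we let $h\to0$.

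Finally, $\E\max_i(x_i+\sqrt t\,Z_i)$ is convex in $x$, and its gradient is the law of the maximizing index. By Lemma~\ref{lem:scale}(iv), it satisfies the expansion in Theorem~\ref{thm:main}(i) with $\gamma$ in place of $\kf$. The first part of this proof shows that its gradient is also within $o(1)$ of $p(t,x)$. The integrated statement follows by bounded convergence.
\end{proof}

\appendix
\section{The states reached by an optimal adversary}\label{sec:appendix}

\begin{proposition}
Fix $t\in(0,1)$, write $b=b_n$, and let $X$ be systems started at the origin with $\E\max_iX_i(1)\geq b-O(1/b)$. Then the states $(1-t,X(t))$ satisfy \eqref{eq:diffuse} in probability, with $\beta=b\sqrt{1-t}$. Consequently $\|\nabla V_n(1-t,X(t))-p(1-t,X(t))\|_1\to0$ in probability.
\end{proposition}

\begin{proof}
With probability tending to one, $|X_i(t)|\leq t^{1/4}b$ for every $i$, and we work on this event. Let $\theta=\theta(1-t,X(t))$, and put
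\[
M(y)=\sum_i\P\bigl(X_i(1)>b+y/b\bigm|\mathcal F_t\bigr),
\]
so that $\E M(y)\to e^{-y}$. If $\theta>b+R/b$, then $M(R)>1$, which has probability at most $e^{-R}+o(1)$. If $\theta<b-R/b$, then $M(-R)<1$, and \eqref{eq:tails} gives
\[
\E\bigl[\max_iX_i(1)\bigm|\mathcal F_t\bigr]\leq b-(R-C_t)/b,
\]
where $C_t$ depends only on $t$. The hypothesis and Lemma~\ref{lem:scale}(ii) imply $\E|\max_iX_i(1)-b|=O(1/b)$. So for large $R$ the second case has probability $O(1/R)$. Thus $b(\theta-b)$ is tight, which gives the first condition in \eqref{eq:diffuse}.

Fix $\eta>0$. The expected contribution to $M(-R)$ of the indices with $|X_i(t)-tb|>\eta b$ is
\[
n\,\P\bigl(X_1(1)>b-R/b,\ |X_1(t)-tb|>\eta b\bigr).
\]
This tends to zero, because given $X_1(1)$ the variable $X_1(t)$ is Gaussian with mean $tX_1(1)$ and variance less than one. All other indices have $z_i/\beta=1+O(\eta)$. This gives the second condition in \eqref{eq:diffuse}, and Theorem~\ref{thm:player} applies along almost surely convergent subsequences.
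\end{proof}

\end{document}
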